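\documentclass{ws-mpla}
\usepackage[super]{cite}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}

\markboth{}{Lower bounds on meson survival in proton decay}

\catchline{}{}{}{}{}

\title{Lower bounds on meson survival in proton decay\\ to all orders in rescattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A meson from the decay of a bound proton can be detected only if it leaves the residual nucleus. The probability of this is usually estimated from the non-interaction formula for a uniform sphere, or simulated for a chosen density and set of cross sections. We prove lower bounds, within semiclassical transport, that need only the mass number and upper limits on the density and cross sections. First, the uniform sphere has the smallest non-interaction probability among all densities below a given limit, whatever their shape. Second, the same formula, evaluated at the logarithmic mean of the total and absorption cross sections, bounds the survival probability to all orders in rescattering. This holds for any position-independent scattering law, with arbitrary energy loss and angular distribution. Third, for energy-independent scattering, backscattering is exactly the worst case. For $p\to K^++\bar\nu$ in argon, with limits of 12 mb for scattering and 4 mb for charge exchange, at least 75.9\% of the kaons survive. The non-interaction formula gives 50.7\%, and no bound based on the same input can exceed 77.4\%. Values are also given for oxygen and xenon, and for pions.
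\end{abstract}

\section{Historical aspects of the meson escape problem}

The escape of a particle born inside an absorbing body is an old problem of neutron physics. The probability of leaving a uniform sphere without a collision appears in the 1953 monograph of Case, de Hoffmann and Placzek \cite{case}. In 1961, Dresner \cite{dresner} obtained isoperimetric inequalities for collision and non-escape probabilities, in one-velocity theory with isotropic scattering in homogeneous convex bodies. The problem entered particle physics with the first large searches for proton decay, when it was recognized that the nucleus removes a considerable part of the pion signal \cite{sparrow}.

Recently, Barbu, Parvu and Lazanu \cite{barbu} applied the uniform-sphere formula to pions and kaons from proton decay in water, liquid argon and liquid xenon. Their calculation leaves two questions open. Real nuclei are diffuse and may be deformed or clustered, so one would like to know what the formula says about them. Moreover, a meson that scatters can still escape, and the formula does not count it. In this paper we answer both questions by inequalities. We look for lower bounds because a lifetime limit is proportional to the signal efficiency, so that a lower bound is the conservative input.

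\section{Proton decay channels and meson survival}

We divide the collisions of the meson into two classes, called scattering and absorption. The division depends on the channel.

\begin{itemize}
\item In $p\to K^++\bar\nu$ the kaon is lost through $K^+n\to K^0p$. We count this reaction as absorption. Neglecting the reverse reaction can only lower the $K^+$ yield.

\item In $p\to\pi^++\bar\nu$ and $p\to\pi^0+e^+$ the pion is lost through true absorption on two or more nucleons. Charge exchange is counted as scattering if any pion is accepted, and as absorption otherwise.
\end{itemize}

We write $P_0$ for the probability of leaving the nucleus without any collision. The survival probability $S\ge P_0$ is the probability of leaving without absorption, after any number of scatterings.

\section{Earlier calculations and techniques}

Four kinds of results are relevant to $P_0$ and $S$:

\begin{romanlist}[(iii)]
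\item Attenuation integrals. They give $P_0$ for a chosen density, uniform \cite{barbu} or diffuse \cite{dytman}, and omit the scattered mesons.

\item The model of Adler, Nussinov and Paschos (ANP) \cite{anp}. It sums all orders of scattering at fixed energy by projecting the angular distribution onto the forward and backward directions. The projection is used there as an approximation.

\item Simulations. The most detailed treatments include the GiBUU study of Yan et al.\ \cite{yan} for water and the LUNAR generator \cite{nowak} for argon. They contain more nuclear physics than the model below, but each result refers to one choice of density and differential cross sections. Ref.~\refcite{nowak} finds that, in the pion channels, the uncertainty of the cascade exceeds that of the nuclear ground state.

\item Geometric inequalities. Beyond the convex bodies of Ref.~\refcite{dresner}, the difficulty is that the attenuation between two points is no longer a function of their distance. In 2026, Karasev, Petrunin and Plakhov \cite{kpp} proved that the ball has the smallest mean shadow among all sets of given volume; see also Ref.~\refcite{abas}. This corresponds to a completely black body, without scattering.
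\end{romanlist}

We extend the three-dimensional inequality of Ref.~\refcite{kpp} to every finite opacity and to variable density, by a different method, and then include rescattering. To our knowledge, the bounds (\ref{res1})--(\ref{res3}) below have not been obtained before.

\section{Bounds on nuclear effects in proton decay}

The residual nucleus has $A$ nucleons and a density $\rho(x)$, of which we require only
\begin{equation}
0\le\rho(x)\le\rho_0,\qquad \int\rho\,d^3x=A .
\label{class}
\end{equation}
No symmetry or convexity is assumed. The decay point has the distribution $\rho/A$. The meson is emitted isotropically, with an energy independent of the decay point, and moves on straight lines between collisions. Over a distance $dz$, a process occurs with probability $\rho\,dz$ times its cross section per nucleon. The scattering law is invariant under rotations of the momenta. The scattering and absorption cross sections never exceed positive constants $\sigma_s$ and $\sigma_a$, and we put
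\begin{equation}
\sigma=\sigma_s+\sigma_a,\qquad c=\sigma_s/\sigma,\qquad \epsilon=\sigma_a/\sigma=1-c .
\end{equation}
This includes the model of Ref.~\refcite{barbu}. It omits refraction by the mean field, wave effects and nucleon correlations.

The column density ahead of a meson at $x$ with direction $\omega$ is $t=\int_0^\infty\rho(x+z\omega)\,dz$. Let $T(\ell)$ be the integral of $\rho$ along a whole line $\ell$, and let $d\ell=d^2b\,d\omega/4\pi$, where $b$ is the impact parameter. Since $|dt|=\rho\,dz$, the average over decay points and directions is
\begin{equation}
\langle F\rangle_\rho=\frac1A\int d\ell\int_0^{T(\ell)}F(t)\,dt .
\label{avg}
\end{equation}
We denote by $\rho_B$ the uniform sphere of density $\rho_0$ and radius $R=(3A/4\pi\rho_0)^{1/3}$. For this sphere,
\begin{equation}
\langle F\rangle_B=\frac32\int_0^1(1-y^2)\,F(t_my)\,dy,\qquad t_m=2\rho_0R .
\label{avgB}
\end{equation}
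The choice $F=e^{-\sigma t}$ gives the formula used in Ref.~\refcite{barbu},
\begin{equation}
P_B(\sigma)=\frac{3}{\xi^3}\left[\frac{\xi^2}{2}-1+(1+\xi)e^{-\xi}\right],\qquad \xi=\sigma t_m .
\label{PB}
\end{equation}

We shall prove three results for every density (\ref{class}). In all of them the absorption cross section may depend on both position and energy, so two-nucleon absorption is allowed.

\medskip\noindent\textbf{Result 1.} With no further assumption,
\begin{equation}
P_0\ \ge\ \langle e^{-\sigma t}\rangle_\rho\ \ge\ P_B(\sigma).
\label{res1}
\end{equation}
The uniform sphere with constant cross sections gives equality.

\medskip\noindent\textbf{Result 2.} Let the differential scattering cross section be independent of position, with any dependence on energy, charge and angle. Then
\begin{gather}
S\ \ge\ \langle F_L\rangle_\rho\ \ge\ P_B(\sigma_L),
\label{res2}\\
F_L(t)=\frac{1}{c+\epsilon\,e^{\sigma t}},\qquad
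\sigma_L=\frac{\sigma-\sigma_a}{\ln(\sigma/\sigma_a)}<\sigma .
\nonumber
\end{gather}

\noindent\textbf{Result 3.} Let the angular cross section $d\sigma/d\Omega$ for scattering be independent of energy and charge, with any dependence on position and angle. Put $\sigma_t=\sigma_a+2\sigma_s$, $q=\sqrt{\sigma_a\sigma_t}$ and $\kappa=\sqrt{\sigma_a/\sigma_t}$. Then
\begin{gather}
S\ \ge\ \langle F_b\rangle_\rho\ \ge\ P_B(\sigma_b),
\label{res3}\\
F_b(t)=\left(\cosh\frac{qt}{2}+\kappa\sinh\frac{qt}{2}\right)^{-2},\qquad
\sigma_b=\frac{\sigma_a+q}{2}.
\nonumber
\end{gather}
The first inequality is an equality for exact backscattering with cross sections $\sigma_s$ and $\sigma_a$.

\medskip
Under the explicit conditions (\ref{condL}) and (\ref{condb}), the last members of (\ref{res2}) and (\ref{res3}) improve to $\langle F_L\rangle_B$ and $\langle F_b\rangle_B$.

\subsection{Effects due to Fermi motion}

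Fermi motion and binding determine the initial energy spectrum $Y(E)$ of the meson. Results 1--3 hold for each initial energy separately. They therefore hold for the global Fermi gas and for any position-independent spectral function. Result 1 also bounds the outgoing spectrum from below by $Y(E)P_B(\sigma(E))$, where $\sigma(E)$ is an upper limit on the total cross section at energy $E$.

If the decay points follow a distribution $w$ other than $\rho/A$, for instance because of a neutron skin, any probability changes by at most $\frac12\int|w-\rho/A|\,d^3x$. This amount should then be subtracted from the bounds.

\subsection{Effects due to the shape of the nucleus}
\label{sec:shape}

We show that
\begin{equation}
\langle F\rangle_\rho\ge\langle F\rangle_B
\qquad\text{if}\qquad
F(t)=1-\int_0^t\left[g_1(s)+g_2(s)\right]ds,
\label{shape}
\end{equation}
where $g_1$ and $g_2$ are bounded and non-negative, $g_1$ is non-increasing, $g_2$ is non-decreasing, and $g_2(t)/t^2$ is non-increasing.

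For $u\ge0$, let $u^*$ be the radial non-increasing function whose superlevel sets have the same volumes as those of $u$. We use three standard facts, all found in Ref.~\refcite{liebloss}:
\begin{itemize}
\item the bathtub principle, $\int\rho\,u\le\int\rho_B\,u^*$ for every density (\ref{class});
\item the Riesz inequality, $\iint f(x)K(x-y)f(y)\le\iint f^*(x)K(x-y)f^*(y)$ for $f\ge0$ and radial non-increasing $K\ge0$;
\item the decrease of the relativistic kinetic energy, $(u^*,\sqrt{-\Delta}\,u^*)\le(u,\sqrt{-\Delta}\,u)$ for non-negative $u\in H^{1/2}(\mathbb R^3)$.
\end{itemize}
Polar coordinates about $x$ give, for any kernel $k\ge0$,
\begin{equation}
\int d\ell\iint_\ell f(z)f(z')\,k(|z-z'|)\,dz\,dz'
=\iint f(x)f(y)\,\frac{k(|x-y|)}{2\pi|x-y|^2}\,d^3x\,d^3y .
\label{lines}
\end{equation}

\subsubsection{The non-increasing part.}

We first prove, for every $a>0$,
\begin{equation}
\langle(a-t)_+\rangle_\rho\ge\langle(a-t)_+\rangle_B ,
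\label{ramp}
\end{equation}
where $s_+=\max(s,0)$. The idea is to compare the left side with a capacity. The symmetrization of capacities goes back to P\'olya and Szeg\H{o} \cite{polya}; for Riesz capacities see Ref.~\refcite{mendez}. Related rearrangement problems for powers of line integrals were studied in Refs.~\refcite{christ} and \refcite{baernstein}.

Observe that
\begin{equation}
\int_0^T(a-t)_+\,dt=\max_{s\le T}\left(as-\tfrac12s^2\right),
\label{legendre}
\end{equation}
with the maximum at $s=\min(T,a)$. Take any $f$ with $0\le f\le\rho$ and let $s$ be its integral along $\ell$. Eqs.~(\ref{avg}) and (\ref{lines}) give
\begin{equation}
A\,\langle(a-t)_+\rangle_\rho\ \ge\ W(f)\equiv a\int f-\tfrac12(f,Gf),
\label{W}
\end{equation}
where $G$ is convolution with $1/(2\pi|x|^2)$, that is, $G=\pi(-\Delta)^{-1/2}$.

The admissible $f$ form a closed, bounded, convex subset of $L^2$. On this set $L^2$ convergence implies $L^1$ convergence, because $f\le\rho$. Hence $W$ is continuous, and being concave it attains its maximum. Let $f$ be a maximizer and $u=Gf\ge0$. The kernel of $G$ lies in $L^1+L^2$, so $u\in L^2$. Also
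\begin{equation}
D(u)\equiv\pi^{-1}(u,\sqrt{-\Delta}\,u)=(f,Gf)<\infty .
\end{equation}
Maximality means that $\int(a-u)(\tilde f-f)\le0$ for every admissible $\tilde f$. Choose $\tilde f=\rho$ where $u<a$ and $\tilde f=0$ elsewhere. Then
\begin{equation}
W(f)=\int f\,(a-u)+\tfrac12D(u)\ \ge\ \int\rho\,(a-u)_++\tfrac12D(u).
\end{equation}

Now write $(a-u)_+=a-\min(u,a)$ and apply the bathtub principle to $\min(u,a)$. Use also $D(u)\ge D(u^*)$. For any $f_B$ with $0\le f_B\le\rho_B$ we obtain
\begin{align}
W(f)&\ge\int\rho_B\,(a-u^*)_++\tfrac12D(u^*)\nonumber\\
&\ge a\int f_B-(f_B,u^*)+\tfrac12D(u^*)\ \ge\ W(f_B).
\label{chain}
\end{align}
The last step is $2(f_B,u^*)\le(f_B,Gf_B)+D(u^*)$, which follows by completing the square in Fourier space.

It remains to find an $f_B$ that makes (\ref{W}) an equality for the sphere. By (\ref{legendre}), its line integrals must be $\min(T_B,a)$, where $T_B(b)=2\rho_0\sqrt{R^2-b^2}$. If $a\ge t_m$, take $f_B=\rho_B$. Otherwise define $b_a$ by $T_B(b_a)=a$. Let $e_\beta(r)=\pi^{-1}(\beta^2-r^2)^{-1/2}$ for $r<\beta$, and $e_\beta=0$ for $r\ge\beta$. Its line integral is $1$ for $b<\beta$ and $0$ for $b>\beta$. Therefore
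\begin{equation}
f_B(r)=\int_{b_a}^R\left[-T_B'(\beta)\right]e_\beta(r)\,d\beta
\end{equation}
has the required line integrals. It is non-negative and vanishes for $r\ge R$. For $r<R$,
\begin{equation}
f_B(r)\le\frac{\rho_0}{\pi}\int_r^R\frac{2\beta\,d\beta}{\sqrt{(R^2-\beta^2)(\beta^2-r^2)}}=\rho_0 .
\end{equation}
Thus $f_B$ is admissible and $W(f_B)=A\langle(a-t)_+\rangle_B$, which proves (\ref{ramp}).

Equivalently, $\langle\min(t,a)\rangle_\rho\le\langle\min(t,a)\rangle_B$, and monotone convergence extends this to $a=\infty$. Since
\begin{equation}
\int_0^tg_1(s)\,ds=g_1(\infty)\,t+\int_0^\infty\min(t,a)\,[-dg_1(a)]
\end{equation}
is a positive combination of these functions, its average is largest for the sphere.

The choice $g_1=\sigma e^{-\sigma t}$ proves Result 1. If we multiply $\langle e^{-\sigma t}\rangle_\rho\ge P_B(\sigma)$ by $A\sigma$ and let $\sigma\to\infty$, we find that the lines with $T>0$ have measure at least $\pi R^2$. This limit recovers the mean shadow inequality of Ref.~\refcite{kpp}.

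\subsubsection{The non-decreasing part.}

The column density between two points of a line is at most $\rho_0|z-z'|$. Since $g_2$ is non-decreasing, Eqs.~(\ref{avg}) and (\ref{lines}) give
\begin{align}
A\left\langle\int_0^tg_2\right\rangle_\rho
&=\frac12\int d\ell\iint_\ell\rho(z)\rho(z')\,g_2\!\left(\Big|\int_z^{z'}\!\rho\,\Big|\right)dz\,dz'\nonumber\\
&\le\iint\rho(x)\rho(y)\,\frac{g_2(\rho_0|x-y|)}{4\pi|x-y|^2}\,d^3x\,d^3y ,
\end{align}
with equality for $\rho_B$. The kernel is radial and non-increasing, so by the Riesz inequality the integral does not decrease when $\rho$ is replaced by $\rho^*$. A convolution of radial non-increasing functions is again of this kind. The bathtub principle then lets us replace each factor $\rho^*$ in turn by $\rho_B$. This completes the proof of (\ref{shape}).

\subsubsection{Two rules for the comparison with the sphere.}

The functions $F_L$ and $F_b$ need not be convex. We treat them with two consequences of (\ref{shape}).

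\emph{Rule A.} Let $F>0$ be integrable, with $F(0)=1$ and $\ln F$ concave. Then
\begin{equation}
\langle F\rangle_\rho\ge P_B(\sigma_F),\qquad \frac{1}{\sigma_F}=\int_0^\infty F\,dt .
\end{equation}
The proof uses a crossing argument familiar from reliability theory \cite{barlow}. The function $\ln F+\sigma_Ft$ is concave and vanishes at $t=0$. Hence $F-e^{-\sigma_Ft}$ changes sign at most once, from positive to negative. Its total integral is zero, so its integral over any $[0,T]$ is non-negative. Eq.~(\ref{avg}) gives $\langle F\rangle_\rho\ge\langle e^{-\sigma_Ft}\rangle_\rho$, and (\ref{res1}) applies.

\emph{Rule B.} Let $F(0)=1$. Suppose that $g=-F'\ge0$ is concave and non-decreasing on $[0,t_1]$ and non-increasing beyond $t_1$, where $t_1\ge0$. Then
\begin{equation}
\langle F\rangle_\rho\ge\langle F\rangle_B\qquad\text{if}\qquad g(0)+g(t_m)\ge g(t_1).
\end{equation}
To see this, put $g_2(t)=g(\min(t,t_1))-g(0)$ and $g_1=(g-g_2)_+$. Then $g_1$ is non-increasing. The function $g_2$ is non-decreasing and concave with $g_2(0)=0$, so $g_2/t^2$ is non-increasing. We have $g_1+g_2\ge g$, and the stated condition gives equality on $[0,t_m]$. The function built from $g_1$ and $g_2$ in (\ref{shape}) therefore lies below $F$ and has the same average as $F$ over the sphere.

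\subsection{Effects due to rescattering with energy loss}

Suppose first that the absorption cross section is also independent of position. The history of the meson can then be generated without reference to the nucleus. It consists of successive flights with directions $\omega_i$, total cross sections $\sigma_i$ and column lengths $s_i$. It ends with absorption after flight $N$, where $N=\infty$ is allowed. Given the energies, charges and directions, the $s_i$ are independent exponential variables with rates $\sigma_i$. The meson is lost exactly when all its flights end inside the nucleus.

Fix the history and let only the decay point be random. On each line parallel to $\omega_i$, use the coordinate $\tau=\int_{-\infty}^z\rho\,dz'$. In this coordinate $\rho\,dz$ is the uniform measure on $[0,T]$. Flight $i$ is the translation $\tau\to\tau+s_i$, and the points carried beyond $T$ escape. A flight therefore maps any distribution bounded by $\rho/A$ to another one bounded by $\rho/A$. By induction, the mesons that begin flight $i$ have a spatial distribution bounded by $\rho/A$.

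The law of the history is unchanged by a common rotation of all the $\omega_i$, so we may average over such rotations. This makes $\omega_i$ isotropic. The probability that flight $i$ begins and also ends inside the nucleus is then at most $\langle\mathbf 1_{t>s_i}\rangle_\rho$. This holds for every $i$, and we are free to choose the longest flight. Thus the first $n$ flights all end inside with probability at most $\langle\mathbf 1_{t>\max(s_1,\dots,s_n)}\rangle_\rho$. Averaging over the $s_i$, and taking $n=N$ or $n\to\infty$, we obtain
\begin{equation}
S\ \ge\ 1-\mathbb E\left\langle\prod_{i=1}^N\left(1-e^{-\sigma_it}\right)\right\rangle_\rho ,
\label{general}
\end{equation}
where $\mathbb E$ is the average over sequences of energies and charges in infinite matter. The directions have dropped out. A detection threshold can be included in (\ref{general}) by counting as absorption any collision that takes the meson below it.

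We now allow absorption to depend on position. The survival probability is the average, over paths generated by scattering alone, of the attenuation due to absorption. Raising the absorption cross section to the constant $\sigma_a$ can therefore only lower $S$. We also raise the scattering cross section to $\sigma_s$ by the usual device of null collisions, which leave the meson unchanged. Now every $\sigma_i$ equals $\sigma$, and $N=n$ has probability $\epsilon c^{n-1}$. Eq.~(\ref{general}) becomes
\begin{equation}
S\ \ge\ 1-\sum_{n\ge1}\epsilon c^{n-1}\left\langle(1-e^{-\sigma t})^n\right\rangle_\rho=\langle F_L\rangle_\rho .
\end{equation}
The function $\ln F_L$ is concave, and
\begin{equation}
\int_0^\infty F_L\,dt=\frac1\sigma\int_0^1\frac{dy}{\epsilon+cy}=\frac{\ln(1/\epsilon)}{c\,\sigma}=\frac{1}{\sigma_L}.
\end{equation}
Rule A completes the proof of Result 2.

To apply Rule B, put $p=cF_L$, which decreases from $c$ to $0$ and obeys $p'=-\sigma p(1-p)$. Then
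\begin{equation}
g=\frac{\sigma}{c}\,p(1-p),\qquad g''=\sigma^2g\,\left[1-6p(1-p)\right].
\end{equation}
The function $g$ rises while $p>1/2$ and falls afterwards. It is concave during the rise if $c\epsilon\ge1/6$. With $p_m=cF_L(t_m)$, we conclude that $S\ge\langle F_L\rangle_B$ whenever
\begin{equation}
c\le\tfrac12,\qquad\text{or}\qquad c\epsilon\ge\tfrac16\ \text{ and }\ c\epsilon+p_m(1-p_m)\ge\tfrac14 .
\label{condL}
\end{equation}

\subsection{Effects due to the angular distribution}

For Result 3 we use the separation of the transport equation into even and odd parts, which underlies the variational method of Vladimirov \cite{vladimirov}. Backscattering was used as an extremal example for a different purpose, $L^p$ estimates in radiative transfer, in Ref.~\refcite{egger}.

As before, we may take the absorption cross section equal to $\sigma_a$. Let $v(x,\omega)$ be the probability that a meson starting at $x$ in the direction $\omega$ is eventually absorbed. Then
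\begin{equation}
-v'+(\sigma_a+\Lambda)v=\sigma_a,\qquad
\Lambda v=\int d\omega'\,\frac{d\sigma}{d\Omega}(x,\omega\cdot\omega')\left[v(x,\omega)-v(x,\omega')\right],
\end{equation}
where $v'$ is the derivative with respect to the column coordinate $\tau\in[0,T]$ along $\omega$. Since $0\le v\le1$, this derivative is bounded. At the exit end of each line $v=0$.

At every point $x$, the operator $\Lambda$ is diagonal in spherical harmonics, with eigenvalues
\begin{equation}
\Lambda_l=\int d\Omega\,\frac{d\sigma}{d\Omega}\left[1-P_l(\cos\vartheta)\right],\qquad 0\le\Lambda_l\le2\sigma_s ,
\label{eig}
\end{equation}
where $P_l$ is the Legendre polynomial. Let $v_+$ and $v_-$ be the parts of $v$ that are even and odd under $\omega\to-\omega$. They obey
\begin{equation}
-v_-'+(\sigma_a+\Lambda)v_+=\sigma_a,\qquad v_+'=(\sigma_a+\Lambda)v_- ,
\label{parity}
\end{equation}
with $v_-=v_+$ at $\tau=0$ and $v_-=-v_+$ at $\tau=T$.

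In this subsection scalar products refer to the measure $d\ell\,d\tau=\rho\,d^3x\,d\omega/4\pi$, so that $(1,v_+)=A(1-S)$. Multiply the first equation of (\ref{parity}) by $v_+$ and integrate by parts:
\begin{equation}
\sigma_a(1,v_+)=(v_-,v_+')+\big(v_+,(\sigma_a+\Lambda)v_+\big)+\int d\ell\left[v_+(0)^2+v_+(T)^2\right].
\end{equation}
On odd functions $0<\sigma_a+\Lambda\le\sigma_t$, so the second equation of (\ref{parity}) gives $(v_-,v_+')\ge(v_+',v_+')/\sigma_t$. On even functions we use $\Lambda\ge0$. Hence $\sigma_a(1,v_+)\ge\int d\ell\,Q(v_+)$, where
\begin{equation}
Q(\psi)=\int_0^T\left(\frac{\psi'^2}{\sigma_t}+\sigma_a\psi^2\right)d\tau+\psi(0)^2+\psi(T)^2 .
\end{equation}
It follows that
\begin{equation}
\sigma_a(1,v_+)\le2\sigma_a(1,v_+)-\int d\ell\,Q(v_+)
\le\int d\ell\,\max_\psi\left[2\sigma_a\int_0^T\psi\,d\tau-Q(\psi)\right].
\label{max}
\end{equation}

The lines are now decoupled. On each of them the maximizer solves $\psi''=q^2(\psi-1)$, with $\psi'(0)=\sigma_t\psi(0)$ and $\psi'(T)=-\sigma_t\psi(T)$. The solution is
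\begin{equation}
\psi(\tau)=1-\frac{\cosh[q(\tau-T/2)]}{\cosh(qT/2)+\kappa\sinh(qT/2)},
\end{equation}
and the maximum equals $\sigma_a\int_0^T\psi\,d\tau$. Using $\int T\,d\ell=A$ in (\ref{max}), we find
\begin{equation}
S\ \ge\ \frac1A\int d\ell\ \frac2q\,\frac{\tanh(qT/2)}{1+\kappa\tanh(qT/2)}=\langle F_b\rangle_\rho ,
\label{rod}
\end{equation}
because the integrand equals $\int_0^TF_b\,dt$. For backscattering, $\Lambda=0$ on even functions and $\Lambda=2\sigma_s$ on odd ones. Then (\ref{parity}) gives $v_+=\psi$, and (\ref{rod}) is an equality. Finally, $F_b$ is proportional to $\cosh^{-2}(qt/2+\operatorname{artanh}\kappa)$, so $\ln F_b$ is concave. Its integral is $2/[q(1+\kappa)]=1/\sigma_b$, and Rule A completes the proof of Result 3.

To apply Rule B, put $\theta=\tanh(qt/2+\operatorname{artanh}\kappa)$. Then $g\propto\theta-\theta^3$ and $g'\propto(1-3\theta^2)(1-\theta^2)$. Thus $g$ is rising and concave for $\theta^2<1/3$, and falling afterwards. With $\theta_m=\theta(t_m)$, we obtain $S\ge\langle F_b\rangle_B$ whenever
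\begin{equation}
\kappa^2\ge\tfrac13,\qquad\text{or}\qquad \kappa-\kappa^3+\theta_m-\theta_m^3\ge\frac{2}{3\sqrt3}.
\label{condb}
\end{equation}
Under this condition, the uniform sphere with backscattering gives the exact minimum of $S$ over all densities (\ref{class}) and all scattering laws of Result 3.

The same example also satisfies the assumptions of Result 2, so it shows how much room is left there. No bound in terms of $A$, $\rho_0$, $\sigma_s$ and $\sigma_a$ can exceed $\langle F_b\rangle_B$. For a thin nucleus, $F_L$ and $F_b$ both equal $1-\sigma_at-\frac12\sigma_a(\sigma_s-\sigma_a)t^2+O(t^3)$. For an opaque one, $\langle F_b\rangle_B$ and $P_B(\sigma_b)$ both behave as $3/(2\sigma_bt_m)$. Hence $\sigma_L$ cannot be replaced by any $A$-independent value below $\sigma_b$.

The upper limit in (\ref{eig}) was needed only for odd $l$. For a forward--backward symmetric distribution, such as $1+3\cos^2\vartheta$, these eigenvalues are at most $\sigma_s$. The inequalities (\ref{res3}) and the condition (\ref{condb}) then apply with $\sigma_t=\sigma$. The right side of (\ref{rod}) becomes the survival probability in the ANP model with equal forward and backward weights. That approximation is therefore a lower bound on the three-dimensional survival probability, for every density.

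\subsection{Values for oxygen, argon and xenon}

We consider the residual nuclei $^{15}$N, $^{39}$Cl and $^{130}$I, as in Ref.~\refcite{barbu}. We take $\rho_0=0.18$ fm$^{-3}$, just above the central argon density of $0.176$ fm$^{-3}$ in Ref.~\refcite{nowak}. This gives $t_m=0.975$, $1.341$ and $2.004$ fm$^{-2}$. The radius parameter $1.2$ fm of Ref.~\refcite{barbu} corresponds to $0.138$ fm$^{-3}$, which is too low to serve as an upper limit.

The cross-section limits below are assumed inputs, and smaller values would raise the bounds. The results are collected in Table~\ref{tab}. They follow from (\ref{PB}) and from the one-dimensional integral (\ref{avgB}).

\begin{table}[h]
\tbl{Survival probabilities, rounded to three decimals. $P_B(\sigma)$ is the non-interaction formula with the same input. $P_B(\sigma_L)$ and $\langle F_L\rangle_B$ are the all-orders lower bounds. The last column is attained by backscattering, so no bound can exceed it.\label{tab}}
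{\begin{tabular}{@{}lcccccc@{}}
\toprule
Meson & $(\sigma_s,\sigma_a)$ [mb] & Nucleus & $P_B(\sigma)$ & $P_B(\sigma_L)$ & $\langle F_L\rangle_B$ & $\langle F_b\rangle_B$\\
\colrule
$K^+$ & $(12,4)$ & $^{15}$N & 0.596 & 0.744 & 0.829 & 0.836\\
 & & $^{39}$Cl & 0.507 & 0.672 & 0.759 & 0.774\\
 & & $^{130}$I & 0.392 & 0.567 & 0.640 & 0.669\\
$\pi$ & $(150,50)$ & $^{15}$N & 0.076 & 0.140 & -- & 0.166\\
 & & $^{39}$Cl & 0.056 & 0.102 & -- & 0.122\\
 & & $^{130}$I & 0.037 & 0.069 & -- & 0.082\\
\botrule
\end{tabular}}
\end{table}

\subsubsection{Kaon survival in the residual nucleus.}

We take $\sigma_s=12$ mb, about the free $K^+p$ cross section. For charge exchange we take $\sigma_a=4$ mb per nucleon, or about 7 mb per neutron. Then $c\epsilon=3/16$. The sums in (\ref{condL}) and (\ref{condb}) are smallest for $^{130}$I, where they are $0.284$ and $0.499$. Both conditions therefore hold for all three nuclei.

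The last two columns of Table~\ref{tab} thus enclose the worst case over all densities and all scattering laws of Result 2. The widths of these intervals are $0.7$, $1.5$ and $2.9$ percentage points. For the energy-independent laws of Result 3, the last column is the exact minimum.

Isotropic scattering with constant cross sections provides an independent check. Here $1-S=\epsilon\sum_{n\ge1}c^{n-1}(1,C^n1)$, where $C$ is the collision operator on $L^2(\rho/A)$. It is positive semidefinite, because its kernel on each line is proportional to $e^{-\sigma|\tau-\tau'|}$. Jensen's inequality gives $(1,C^n1)\ge(1-P_0)^n$, and hence $S\le P_0/(\epsilon+cP_0)$. This is the classical estimate with a constant trial function \cite{stuart}. For the uniform $^{39}$Cl sphere it gives $S\le0.805$, while (\ref{rod}) with $\sigma_t=\sigma$ gives $S\ge0.798$.

\subsubsection{Pion survival in the residual nucleus.}

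Here we accept a pion of any charge. The parametrization \cite{cugnon} used in Ref.~\refcite{barbu} peaks at about 205 mb for $\pi^+p$. With the isospin ratios of the $\Delta$ resonance, the nucleon average stays below $\sigma_s=150$ mb for every pion charge in the three nuclei. For absorption we take $\sigma_a=50$ mb, which is a mean free path of $1.1$ fm at density $\rho_0$.

Condition (\ref{condL}) fails at this opacity, so we use $P_B(\sigma_L)$ with $\sigma_L=108$ mb. It is about $1.8$ times the non-interaction value, and it cannot be improved by more than about $19\%$ with the same input. These numbers allow for a pion that stays at the resonance peak throughout. For a pion produced far from the peak, one should use (\ref{general}), or the bound $P_B(\sigma(E))$ at its initial energy when that is larger.

\section{Summary}

We derived lower bounds on the probability that a meson from proton decay leaves the residual nucleus. The uniform-sphere formula is the exact minimum of the non-interaction probability over all densities with a given mass number and upper limit. For position-independent scattering, all orders of rescattering, with any energy loss and angular distribution, are covered by replacing the total cross section with $(\sigma-\sigma_a)/\ln(\sigma/\sigma_a)$. For energy-independent scattering, backscattering is the worst case in every nucleus, and under condition (\ref{condb}) the uniform sphere is the worst nucleus. With the kaon cross-section limits adopted here, the guaranteed survival probabilities in oxygen, argon and xenon rise from $0.60$, $0.51$ and $0.39$ to $0.83$, $0.76$ and $0.64$. Each is within $0.03$ of the best possible value.

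These are worst-case values within semiclassical transport, and they complement the central values obtained from simulations. When scattering depends on both position and energy, as with Pauli blocking in a local Fermi gas, only Result 1 has been proved. The extension of the all-orders bounds to that case remains open.

\end{document}
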